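# A short proof of nine Kanade–Russell identities modulo 12

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanade and Russell conjectured nine product formulas for a triple $q$-series. Bringmann, Jennings-Shaffer and Mahlburg proved five of them. Rosengren proved all nine, using contour integrals and Askey–Wilson and Rogers polynomials. We deduce all nine from one elementary lemma. For the four hardest identities, the only result we quote is the $q$-binomial theorem.

## 1. Introduction

Let $0<|q|<1$. We write $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and $(x_1,\dots,x_k;q)_n=\prod_i(x_i;q)_n$, where $n$ may be infinite. Put

$$F(u,v,w)=\sum_{i,j,k\ge0}\frac{(-1)^kq^{3k(k-1)+(i+2j+3k)(i+2j+3k-1)}u^iv^jw^k}{(q;q)_i(q^4;q^4)_j(q^6;q^6)_k}.$$

The following identities were conjectured by Kanade and Russell [KR], whose labels we keep.

**Theorem.**

$$
\begin{aligned}
F_1&:=F(q,q^6,q^9)&&=\frac1{(q,q^4,q^6,q^8,q^{11};q^{12})_\infty},\\
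F_2&:=F(q^2,q^2,q^9)&&=\frac{(q^6;q^{12})_\infty}{(q^2,q^3,q^4;q^6)_\infty},\\
F_3&:=F(q^4,q^6,q^{15})&&=\frac1{(q^4,q^5,q^6,q^7,q^8;q^{12})_\infty},\\
F_4&:=F(q,q^3,q^6)&&=\frac1{(q;q^4)_\infty(q^4,q^{11};q^{12})_\infty},\\
F_{4a}&:=F(q^2,q^{-1},q^6)&&=\frac1{(q;q^4)_\infty(q^7,q^8;q^{12})_\infty},\\
F_5&:=F(q,1,q^3)&&=\frac{(q^3;q^{12})_\infty}{(q,q^2;q^4)_\infty},\\
F_{5a}&:=F(q^2,q^4,q^9)&&=\frac{(q^9;q^{12})_\infty}{(q^2,q^3;q^4)_\infty},\\
F_6&:=F(q,q,q^6)&&=\frac1{(q^3;q^4)_\infty(q,q^8;q^{12})_\infty},\\
F_{6a}&:=F(q^3,q^5,q^{12})&&=\frac1{(q^3;q^4)_\infty(q^4,q^5;q^{12})_\infty}.
\end{aligned}
$$

### Previous proofs

Bringmann, Jennings-Shaffer and Mahlburg [BJM] proved identities 1, 2, 3, 5 and 5a through a chain of $q$-difference equations. They reduced the other four to single sums, which they did not evaluate.

Rosengren [R] proved all nine. He first reduces $F$ to single series by contour integration and a ${}_3\phi_2$ transformation. For 4, 4a, 6 and 6a he then uses:

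- a generating function and a connection formula for Askey–Wilson polynomials;
- quadratic relations between Askey–Wilson and Rogers polynomials;
- a formula for the Rogers polynomials at $-1/2$.

These give three sextic transformations and a product formula, from which the four sums are evaluated one at a time.

I know of no other proof of these four identities, and Wang's recent account [W] lists none. Wang settles the six remaining conjectures modulo 12, and Xia [X] and Mizuno [M] treat those modulo 9. All of those concern different sums.

### What is new

We give a direct proof of a three-parameter lemma, which converts sums like $F$ into a series in base $q^4$. The proof needs no integrals, orthogonal polynomials, transformation formulas or computer algebra. All nine identities follow by specializing the lemma.

- For 4, 4a, 6 and 6a, the series collapses to the $q$-binomial series in base $q^{12}$. This replaces the sextic transformations and explains the asymmetric products.
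- For the other five, the series has only one nonzero term.

Several ideas are borrowed. The functional $L$ below is the "staircase" of [KR] and the contour integral of [R]. Recurrences were used for these sums in [BJM]. Factoring over the cube roots of unity, and finishing identities 1–3 with the quintuple product, follow [R]. The lemma can also be extracted from Rosengren's reduction formulas and generating functions [R, §3 and §6.2], but we use none of his results.

### Quoted results

We use the $q$-binomial theorem and Euler's limiting case of it [GR, (II.3), (II.2)]:

$$\sum_{n\ge0}\frac{(x;q)_n}{(q;q)_n}t^n=\frac{(xt;q)_\infty}{(t;q)_\infty}\quad(|t|<1),\qquad \sum_{n\ge0}\frac{q^{\binom n2}t^n}{(q;q)_n}=(-t;q)_\infty. \tag{1.1}$$

For identities 1–3 only, we also use the triple and quintuple product identities [GR, (II.28), Ex. 5.6]:

$$\sum_{n\in\mathbb Z}(-1)^nq^{\binom n2}x^n=(q,x,q/x;q)_\infty, \tag{1.2}$$

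$$\sum_{n\in\mathbb Z}(-1)^nq^{n(3n+1)/2}\left(x^{-3n}+x^{3n+1}\right)=\frac{(q,x^2,q/x^2;q)_\infty}{(x,q/x;q)_\infty}. \tag{1.3}$$

## 2. The lemma

Put $p=q^2$ and $Q=q^4$. For $g(z)=\sum_{n\ge 0} g_nz^n$ holomorphic near $0$, define

$$L[g]=\sum_{n\ge0}p^{\binom n2}g_n .$$

Since $\binom{n+1}2=\binom n2+n$, we have

$$L[z\,g(z)]=L[g(pz)]. \tag{2.1}$$

For complex $a,b,c$, let

$$h(z)=\frac{(acz,bcz;p)_\infty}{(cz;p)_\infty\,(abcz^2/p;Q)_\infty},\qquad Y=L[h(z)],\qquad X=L[z\,h(z)]=L[h(pz)].$$

By Cauchy's estimates for the coefficients of $h$, both $X$ and $Y$ are entire in $(a,b,c)$. For $|cp|<1$, let

$$\Phi(t)=\sum_{m\ge0}\phi_mt^m,\qquad \phi_m=\frac{(a,b,c;Q)_m}{(Q;Q)_m}\cdot\frac{(acpQ^m,bcpQ^m;Q)_\infty}{(cp;Q)_\infty}.$$

This series converges for $|t|<1$. Moreover, $\phi_m-\phi_{m-1}=O(|Q|^m)$ locally uniformly in $(a,b,c)$. Hence $(1-t)\Phi(t)$ extends to a holomorphic function of $(a,b,c,t)$ for $|cp|<1$ and $|tQ|<1$. This defines $\Phi(t)$ for all such $t\neq1$.

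**Lemma.** *If $|cp|<1$, then $X=\Phi(cQ)$. If also $c\ne1$, then $Y=\Phi(c)$.*

*Proof.* By analytic continuation we may fix $c$ with $|c|<1$. Then $X$, $Y$, $\widetilde X:=\Phi(cQ)$ and $\widetilde Y:=\Phi(c)$ are entire functions of $(a,b)$. We show that the pairs $(X,Y)$ and $(\widetilde X,\widetilde Y)$ satisfy the same recurrence and agree at $a=b=0$.

A star denotes the substitution $(a,b)\mapsto(ap,bp)$. Put $\lambda(x)=(1-ax)(1-bx)$. We will use three times the identity

$$\lambda(x)=x\lambda(1)+(1-x)(1-abx). \tag{2.2}$$

**Step 1: the recurrence for $(X,Y)$.** Directly from the definition of $h$,

$$h(pz)=(1-cz)\,h^*(z),\qquad (1-abcz^2/p)\,h(z)=\lambda(cz)\,h^*(z).$$

By (2.1), the first relation gives $X=L[(1-cz)h^*]$ and $L[z^2h]=pL[z(1-cz)h^*]$. The second relation, followed by (2.2) with $x=cz$, therefore gives

$$Y=L\big[\big(\lambda(cz)+abcz(1-cz)\big)h^*\big]=L\big[\big(1-cz+cz\lambda(1)\big)h^*\big].$$

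Thus

$$X=Y^*-cX^*,\qquad Y=X+c\lambda(1)X^*. \tag{2.3}$$

Starring these equations gives $X^*=Y^{**}-cX^{**}$ and $Y^*=X^*+c\lambda(p)X^{**}$. Substituting back into (2.3), we obtain

$$
\begin{aligned}
Y-X&=c\lambda(1)\,(Y^{**}-cX^{**}),\\
X&=(1-c)(Y^{**}-cX^{**})+c\lambda(p)X^{**}.
\end{aligned}\tag{2.4}
$$

**Step 2: the recurrence for $(\widetilde X,\widetilde Y)$.** Write $s_m=c^m\phi_m$ and abbreviate $x=Q^m$. Then $\widetilde Y=\sum_m s_m$ and $\widetilde X=\sum_m xs_m$. Directly from the definition of $\phi_m$,

$$(1-Qx)\,s_{m+1}=c\lambda(1)(1-cx)\,s_m^{**},\qquad \lambda(x)\,s_m=\lambda(1)\lambda(cpx)\,s_m^{**}. \tag{2.5}$$

Summing the first relation over $m\geq 0$ gives the first equation of (2.4) for $(\widetilde X,\widetilde Y)$.

Next multiply (2.2) by $s_m$, sum over $m$, and shift the index in the last sum, whose term $m=0$ vanishes. By (2.5),

$$
\begin{aligned}
\lambda(1)\widetilde X&=\sum_{m\ge0}\lambda(x)s_m-\sum_{m\ge0}(1-Qx)(1-abQx)s_{m+1}\\
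&=\lambda(1)\sum_{m\ge0}\big[\lambda(cpx)-c(1-cx)(1-abQx)\big]s_m^{**}.
\end{aligned}
$$

With $(a,b,x)$ replaced by $(ap,bp,cx)$, identity (2.2) reads

$$\lambda(cpx)=cx\lambda(p)+(1-cx)(1-abcQx).$$

So the square bracket equals $(1-c)(1-cx)+c\lambda(p)x$. Cancelling the nonzero polynomial $\lambda(1)$ gives the second equation of (2.4) for $(\widetilde X,\widetilde Y)$.

**Step 3: uniqueness.** At $a=b=0$, the formulas (1.1) give

$$Y=(-c;p)_\infty,\qquad X=(-cp;p)_\infty,\qquad \Phi(t)=\frac{(ct;Q)_\infty}{(t,cp;Q)_\infty}.$$

Hence, at this point,

$$\widetilde Y=\frac{(c^2;p^2)_\infty}{(c;p)_\infty}=Y,\qquad \widetilde X=\frac{(c^2p^2;p^2)_\infty}{(cp;p)_\infty}=X.$$

So $(X-\widetilde X,\,Y-\widetilde Y)$ is a solution of (2.4) that vanishes at $a=b=0$. Suppose it is not identically zero. Let $(\xi,\eta)\neq(0,0)$ be its homogeneous part of lowest degree $d\ge1$ in $(a,b)$. The degree-$d$ part of (2.4) is

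$$\eta-\xi=cQ^d(\eta-c\xi),\qquad \xi=Q^d\big[(1-c)(\eta-c\xi)+c\xi\big].$$

Adding these gives $\eta=Q^d\eta$, so $\eta=0$. Then $\xi=c^2Q^d\xi$, so $\xi=0$. This is a contradiction. ∎

## 3. Proof of the theorem

Expanding each factor by (1.1) shows that

$$F(u,v,w)=L\left[\frac{(wz^3;q^6)_\infty}{(uz;q)_\infty(vz^2;q^4)_\infty}\right]. \tag{3.1}$$

For each label $\ell$, let $f_\ell(z)$ be the corresponding function in brackets, so that $F_\ell=L[f_\ell]$. Let $\omega$ be a primitive cube root of unity. We will freely use

$$(x;q)_\infty=(x,xq;q^2)_\infty,\qquad (x,x\omega,x\omega^2;q)_n=(x^3;q^3)_n .$$

### 3.1. Identities 6, 6a, 4a and 4

Take $(a,b,c)=(r\omega,r\omega^2,q^2/r)$ with $r\in\{q,q^{-1},q^3\}$. In each case $|cp|<1$ and $c\ne1$. Since $acp=Q\omega$ and $bcp=Q\omega^2$, the definitions become

$$h(z)=\frac{(q^6z^3;q^6)_\infty}{(cz,q^2z;q^2)_\infty(rz^2;q^4)_\infty},$$

$$\phi_m=\frac{1}{(cq^2;q^4)_\infty(q^4,q^8;q^{12})_\infty}\cdot\frac{(r^3;q^{12})_m}{(q^{12};q^{12})_m}\cdot\rho_m,\qquad \rho_m=\frac{(c;q^4)_m}{(r;q^4)_m}.$$

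By the $q$-binomial theorem in base $q^{12}$, for $|t|<1$,

$$\sum_{m\ge0}\frac{\phi_m}{\rho_m}\,t^m=B(t):=\frac{(r^3t;q^{12})_\infty}{(cq^2;q^4)_\infty\,(t,q^4,q^8;q^{12})_\infty}.$$

**Case $r=c=q$.** Here $h(z)=f_6(z)$ and $h(q^2z)=f_{6a}(z)$. Also $\rho_m=1$, so $\Phi=B$. The lemma gives

$$F_6=B(q)=\frac1{(q^3;q^4)_\infty(q,q^8;q^{12})_\infty},\qquad F_{6a}=B(q^5)=\frac1{(q^3;q^4)_\infty(q^4,q^5;q^{12})_\infty}.$$

**Case $r=q^{-1}$, $c=q^3$.** Here $h=f_{4a}$ and $\rho_m=(q^{4m}-q)/(1-q)$. Since $B(q^3)=0$, the lemma gives

$$F_{4a}=\Phi(q^3)=\frac{B(q^7)-qB(q^3)}{1-q}=\frac1{(q;q^4)_\infty(q^7,q^8;q^{12})_\infty}.$$

**Case $r=q^3$, $c=q^{-1}$.** Here $(1-z/q)h=f_4$ and $\rho_m=(1-q^{-1})/(1-q^{4m-1})$. Therefore

$$\Phi(t)-q^{-1}\Phi(q^4t)=(1-q^{-1})B(t).$$

This holds for $|t|<1$, and hence by continuation for all $t\neq1$ with $|tQ|<1$. Taking $t=q^{-1}$, the lemma gives

$$F_4=Y-q^{-1}X=(1-q^{-1})B(q^{-1})=\frac1{(q;q^4)_\infty(q^4,q^{11};q^{12})_\infty}.$$

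### 3.2. Identities 5 and 5a

Take $(a,b,c)=(\alpha/p,\beta/p,1)$. Then $\phi_m=0$ for $m\ge1$, so the formula $X=\Phi(Q)$ reads

$$L\left[\frac{(\alpha z,\beta z;q^2)_\infty}{(q^2z;q^2)_\infty(\alpha\beta z^2/q^2;q^4)_\infty}\right]=\frac{(\alpha,\beta;q^4)_\infty}{(q^2;q^4)_\infty}. \tag{3.2}$$

For $(\alpha,\beta)=(q\omega,q\omega^2)$ the function in brackets is $f_5$. For $(\alpha,\beta)=(q^3\omega,q^3\omega^2)$ it is $f_{5a}$. Hence

$$F_5=\frac{(q^3;q^{12})_\infty}{(q,q^2;q^4)_\infty},\qquad F_{5a}=\frac{(q^9;q^{12})_\infty}{(q^2,q^3;q^4)_\infty}.$$

### 3.3. Identities 1, 2 and 3

We have $f_3(z)=f_2(q^2z)$ and $f_1(z)=(1+qz)f_2(z)$. By (2.1),

$$F_3=L[zf_2],\qquad F_1=F_2+qF_3.$$

For $(\alpha,\beta)=(q\omega,q^3\omega^2)$, the function in brackets in (3.2) is $(1-q\omega z)f_2(z)$. So (3.2) and the triple product identity give

$$(q^2;q^2)_\infty\,(F_2-\omega qF_3)=(q^4,q\omega,q^3\omega^2;q^4)_\infty=\theta_0+\omega\theta_1+\omega^2\theta_2,$$

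where $\theta_j=\sum_{n\equiv j\ (\mathrm{mod}\ 3)}(-1)^nq^{2n^2-n}$. This holds for both choices of $\omega$, and $\omega^2=-1-\omega$. Therefore

$$(q^2;q^2)_\infty\cdot(F_1,\ F_2,\ qF_3)=(\theta_0-\theta_1,\ \theta_0-\theta_2,\ \theta_2-\theta_1). \tag{3.3}$$

Put $T(k)=\sum_{n\in\mathbb Z}(-1)^nq^{18n^2+kn}=T(-k)$. Replacing $n$ by $3n$, $3n+1$, $3n-1$ and $3n+2$, respectively, gives

$$\theta_0=T(3),\qquad\theta_1=-qT(9),\qquad\theta_2=-q^3T(15)=q^6T(21).$$

The quintuple product identity, in base $q^{12}$ with $x=q^k$, says that

$$W_k:=T(6-3k)+q^kT(6+3k)=\frac{(q^{12},q^{2k},q^{12-2k};q^{12})_\infty}{(q^k,q^{12-k};q^{12})_\infty}\qquad(k=1,3,5).$$

The right side of (3.3) is thus $(W_1,W_3,qW_5)$. Dividing by $(q^2;q^2)_\infty=(q^2,q^4,q^6,q^8,q^{10},q^{12};q^{12})_\infty$ gives the stated products for $F_1$, $F_2$ and $F_3$. This completes the proof of the theorem. ∎

## 4. Complement: the single-sum forms

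Rosengren also states identities 4, 4a, 6 and 6a as evaluations of single series [R, Theorem 6.1]. The proof above does not need those series, but the same argument recovers them. Put

$$\sigma_n=\frac{(a,b;p)_n}{(p;p)_n}\,p^{\binom n2}c^n\,(abcpQ^n;Q)_\infty .$$

We claim that

$$Y=\sum_{n\ge0}\sigma_n,\qquad X=\sum_{n\ge0}p^n\sigma_n. \tag{4.1}$$

With $x=p^n$, the analogue of (2.5) is

$$(1-px)\sigma_{n+1}=c\lambda(1)\,x\sigma_n^*,\qquad \lambda(x)\sigma_n=\lambda(1)(1-abcpx^2)\sigma_n^*.$$

Summing the first relation shows that the series in (4.1) satisfy the second equation of (2.3). Using (2.2) as in Step 2 gives the first equation of (2.3), because

$$(1-abcpx^2)-cx(1-abpx)=1-cx.$$

The series therefore satisfy (2.4). They agree with $Y$ and $X$ at $a=b=0$ by (1.1). The argument of Step 3 now proves (4.1) for $|c|<1$, and hence for all $c$.

We have $F_6=Y$ and $F_{6a}=X$ at $(a,b,c)=(q\omega,q\omega^2,q)$. Likewise $F_{4a}=Y$ at $(\omega/q,\omega^2/q,q^3)$, and $F_4=X$ at $(q\omega,q\omega^2,1/q)$. So (4.1) and the theorem evaluate four ${}_2\phi_2$ series. These are Rosengren's four summations, with $q^2$ in place of $q$. He writes two of them as ${}_2\phi_1$ series, using the classical transformations [GR, (III.2), (III.4)].
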